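\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\begin{document}

\begin{center}
{\bf Complete Reheating with Negligible Induced K-Essence\\
from a Derivative Coupling of the Inflaton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
Hung and Miao studied two derivative couplings of the inflaton and found that controlling the induced K-Essence makes reheating inefficient. We show that a derivative coupling to the chiral current of massless matter with a Yukawa interaction avoids this conflict. We compute its leading effect on an arbitrary spatially flat cosmology, and bound the difference between the nonlocal result and a drag quartic in the inflaton velocity. For the resulting equations we prove that, on a class of plateau potentials, radiation dominates before the inflaton first reaches the minimum. We also give a condition under which the inflaton never dominates again. In an example, radiation receives at least $48\%$ of the inflationary energy density, so that $\rho_R^{1/4}>6\times10^{14}$ GeV. The induced force on observed scales is only about $10^{-7}$ of the Hubble friction. The mechanism requires a small tensor-to-scalar ratio, and perturbative control requires many matter species.

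\section{Introduction}

Consider inflation driven by one scalar,
\begin{equation}
\mathcal L=\Bigl[\tfrac12M_P^2R+X-V(\varphi)\Bigr]\sqrt{-g}\,,\qquad
X\equiv-\tfrac12\partial_\mu\varphi\,\partial_\nu\varphi\,g^{\mu\nu}\,,
\label{L0}
\end{equation}
on the geometry
\begin{equation}
ds^2=-dt^2+a^2d\vec x^{\,2}=a^2(-d\eta^2+d\vec x^{\,2})\,,\qquad
H\equiv\frac{\dot a}{a}\,,\qquad \epsilon\equiv-\frac{\dot H}{H^2}\,.
\label{geom}
\end{equation}
Inflation must last about 60 e-foldings or more, and it must end. The slow roll spectra must agree with observation \cite{Planck},
\begin{equation}
A_s\simeq\frac{H^2}{8\pi^2M_P^2\epsilon}\simeq2.1\times10^{-9},\quad
1-n_s\simeq2\epsilon+\frac{\dot\epsilon}{H\epsilon}=0.035\pm0.004,\quad
r\simeq16\epsilon<0.036 .
\label{obs}
\end{equation}

Reheating requires a coupling to matter, and matter loops then endanger (\ref{obs}). Nonderivative couplings induce cosmological Coleman-Weinberg potentials. Neither partial subtraction nor Bose-Fermi cancellation has removed these satisfactorily \cite{CW}. For Starobinsky's potential, loop corrections limit the reheat temperature $T_R$ to $2\times10^{11}$ GeV with a Yukawa coupling, and to $4.2\times10^{13}$ GeV with a trilinear scalar coupling \cite{Ellis}.

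Hung and Miao \cite{HM} asked whether derivative couplings do better. They computed the K-Essence induced by $X\overline\Psi\Psi$ and $X\Phi^2$ on de Sitter space, replaced the constant Hubble parameter by $H(t)$, and evolved the $m^2\varphi^2$ model numerically. Viable inflation limited their fermionic model to an estimated $T_R\sim10^{10}$ GeV. Both operators have a further difficulty. They are even in $\varphi$, so with an even potential the inflaton is stable, and annihilation alone does not complete reheating \cite{KLS}.

Lattice simulations show that other derivative couplings can give efficient preheating through bosonic instabilities \cite{gauge,kinetic}. A rapid initial transfer does not settle the matter, however. For the non-Abelian axion coupling, the inflaton or glueballs go on to dominate in most of the parameter space \cite{FMT}.

We couple the inflaton to a chiral current. Dolgov and Freese \cite{DF} derived a nonlocal equation of this type for massive fermions in flat space. Production of such fermions during and after inflation was studied in \cite{AS,APPRS}, and it has been argued that Pauli blocking prevents them from taking much of the energy \cite{magneto}. That a phase $e^{i\varphi/f}$ creates quanta of energy $\dot\varphi/f$ is also well known \cite{Flauger}. The associated friction has been used to sustain inflation \cite{Creminelli,GS,holo}. In particular, \cite{holo} notes that the vacuum rate for an operator of dimension $\Delta$ scales as frequency to the power $2\Delta-4$. Our quartic drag is the case $\Delta=4$, and we do not claim that scaling as new.

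Our purpose is to show analytically that this drag can leave inflation intact and then complete reheating. The new results are the force for a general $a(t)$ with the error bound (\ref{bound}), the bounds (\ref{X1}) and (\ref{rho1}) on the energy transfer including back-reaction, and the criterion (\ref{zeta}) for permanent radiation domination. As in \cite{HM}, the inflaton and the metric are classical and homogeneous. We work to second order in the matter Yukawa coupling.

Section 2 derives the effective field equation, and section 3 separates the drag from the K-Essence. Section 4 supplies the gravitational equations, whose solutions are bounded in section 5. We conclude in section 6. An appendix estimates the effects left out.

\section{Model with Derivative Coupling of the Inflaton to a Chiral Current}

We use the matter fields of \cite{HM}, a massless Dirac fermion $\Psi$ and a conformally coupled real scalar $\Phi$, and take $\mathcal N$ copies of them. To the free Lagrangian of each copy we add
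\begin{equation}
\mathcal L_{\rm int}=\Bigl[-y\,\Phi\overline\Psi\Psi+\frac1{2f}\,\partial_\mu\varphi\,J_5^\mu\Bigr]\sqrt{-g}\,,
\label{Lint}
\end{equation}
where $J_5^\mu$ is the axial current. This is invariant under shifts of $\varphi$, so no potential is induced. A chiral rotation removes the second term and gives
\begin{equation}
\mathcal L_{\rm int}=-\bigl[q\,\mathcal O^\dagger+q^*\mathcal O\bigr]\sqrt{-g}\,,\qquad
q\equiv e^{i\theta},\quad\theta\equiv\frac\varphi f\,,\quad
\mathcal O\equiv y\sum_{\rm copies}\Phi\overline\Psi_L\Psi_R\,.
\end{equation}
The Jacobian is proportional to $\theta R\widetilde R$, which vanishes on (\ref{geom}). Hence the one-loop determinant does not depend on $\varphi$, and the leading effect is of order $y^2$.

Rescaling the matter fields removes $a$ from the four-dimensional matter Lagrangian. In the conformal vacuum the rescaled fields have flat space correlators for every $a(\eta)$. In particular $\langle\mathcal{OO}\rangle=0$, and
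\begin{equation}
\int\!d^3x\,\langle\mathcal O(\eta,\vec x)\mathcal O^\dagger(0)\rangle
=\int\!d^3x\,\langle\mathcal O^\dagger(\eta,\vec x)\mathcal O(0)\rangle
=\int_0^\infty\!\frac{dE}{2\pi}\,\mathcal R(E)\,e^{-iE\eta}.
\end{equation}
Here $\mathcal R$ is $\mathcal Ny^2$ times the three-body phase space integral of the squared invariant mass of the fermion pair. The phase space volume is $E^2/256\pi^3$. By symmetry the mean squared pair mass is $E^2/3$. Therefore
\begin{equation}
\mathcal R(E)=\pi cE^4\,,\qquad c\equiv\frac{\mathcal Ny^2}{768\pi^4}\,.
\label{R}
\end{equation}
This is the rate per volume at which a source of unit amplitude and frequency $E$ creates $\Phi\Psi\overline\Psi$.

Linear response gives $\langle\mathcal O\rangle=-G(\partial_\eta)\,q$, where the Laplace transform of the retarded kernel is
\begin{equation}
G(z)=\int_0^\infty\!\frac{dE}{\pi}\,\frac{E\,\mathcal R(E)}{E^2+z^2}\,.
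\end{equation}
In $D=4-2\delta$ dimensions $\mathcal R\propto E^{4-4\delta}$. Thus $G=cz^4[\frac1{4\delta}-\ln(z/\mu)]$, with constants absorbed in the scale $\mu$, and the rescaled source is $a^\delta q$.

From now on a prime means $\partial_\eta$, and $\mathcal H\equiv a'/a$. The pole is removed by the covariant counterterm built from the $D$-dimensional Paneitz operator. On (\ref{geom}) this counterterm is $-\frac c{4\delta}|(a^{-\delta}q)''|^2$. Adding it to the pole term $\frac c{4\delta}|(a^\delta q)''|^2$ and integrating by parts leaves
\begin{equation}
c\,{\rm Re}\bigl[q''^*(q\ln a)''\bigr]\longrightarrow c\ln(a)\,|q''|^2-2c\,\mathcal H'\theta'^2 .
\label{local}
\end{equation}
The last term equals $\frac23c\sqrt{-g}\,R^{\mu\nu}\partial_\mu\theta\partial_\nu\theta$, and we absorb it in that counterterm. Other finite counterterms of order $c$ would only change the constant in the bound (\ref{bound}) below.

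The matter force on the inflaton is $-\frac2f{\rm Im}[q^*\langle\mathcal O\rangle]$, so the renormalized field equation is
\begin{equation}
\ddot\varphi+3H\dot\varphi+V_\varphi=-F\,,\qquad
F=\frac{2c}{fa^4}\,{\rm Im}\Bigl\{q^*\,\partial_\eta^2\Bigl[\ln\Bigl(\frac{\partial_\eta}{a\mu}\Bigr)q''\Bigr]\Bigr\}.
\label{F}
\end{equation}
Here $\ln(\partial_\eta/a\mu)\equiv\ln(\partial_\eta/\kappa)+\ln(\kappa/a\mu)$ for any constant $\kappa>0$, and
\begin{equation}
\ln\Bigl(\frac{\partial_\eta}\kappa\Bigr)g(\eta)=-\int_0^\infty\!ds\,\ln\Bigl(\frac s{s_0}\Bigr)g'(\eta-s)\,,\qquad s_0\equiv\frac{e^{-\gamma}}\kappa\,.
\label{logdef}
\end{equation}
One checks (\ref{logdef}) on $g=e^{z\eta}$. The interaction is switched on adiabatically, so surface terms at $s=\infty$ are dropped. Equation (\ref{F}) is exact at order $y^2$ for every $a(t)$ and $\varphi(t)$.

\section{The Induced K-Essence and the Drag}

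We first treat a general history and then specialize to de Sitter space. The physical frequency of the phase is denoted by $\omega\equiv\dot\varphi/f$.

\subsection{A General Expansion History}

Fix a time $\eta$ and let $w=\theta'(\eta)=a\omega$. Choose $\Omega>0$ such that
\begin{equation}
|\theta^{(j)}|\le\Omega^j\ \ (j=2,\dots,5)\ \hbox{ up to time }\eta\,,\qquad
\mathcal H^2,\ |\mathcal H'|,\ |\mathcal Hw|\le\Omega^2\ \hbox{ at time }\eta\,.
\label{Omega}
\end{equation}
Put $\kappa=|w|+\Omega$ and $\Lambda=\ln(\kappa/a\mu)$. Holding $\kappa$ fixed in (\ref{F}) gives
\begin{equation}
\frac{fa^4F}{2c}={\rm Im}\Bigl[q^*\ln\Bigl(\frac{\partial_\eta}\kappa\Bigr)q^{(4)}\Bigr]
+\Lambda\bigl(\theta^{(4)}-6w^2\theta''\bigr)-2\mathcal H\bigl(\theta'''-w^3\bigr)-\mathcal H'\theta''.
\label{split}
\end{equation}
By (\ref{Omega}), the local terms are at most a constant times $(1+|\Lambda|)\Omega^2\kappa^2$.

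In the nonlocal term we write the past history as a uniform rotation plus a deviation,
\begin{equation}
q(\eta-s)=q(\eta)e^{-iws}+d(s)\,,\qquad d(s)=q(\eta)e^{-iws}\bigl[e^{i\chi(s)}-1\bigr]\,,
\end{equation}
where $\chi(s)=\theta(\eta-s)-\theta(\eta)+ws$. The uniform rotation contributes ${\rm Im}[w^4\ln(iw/\kappa)]=\frac\pi2w^3|w|$. The deviation contributes at most the modulus of $\int_0^\infty ds\ln(s/s_0)d^{(5)}(s)$. Five partial integrations over $s>s_0$ turn this integral into
\begin{equation}
\int_0^{s_0}\!ds\,\ln\Bigl(\frac s{s_0}\Bigr)d^{(5)}
+\Bigl[\frac{d^{(3)}}{s}+\frac{d^{(2)}}{s^2}+\frac{2d^{(1)}}{s^3}+\frac{6d}{s^4}\Bigr]_{s=s_0}
-24\int_{s_0}^\infty\!ds\,\frac{d}{s^5}\,.
\label{parts}
\end{equation}
Taylor's theorem gives $|d|\le|\chi|\le\frac12\Omega^2s^2$ for all $s$. The last term of (\ref{parts}) is therefore at most $6\Omega^2/s_0^2$.

For $s\le s_0$ we have $|\chi^{(j)}|\le\Omega^2\kappa^{j-2}$ for $j=0,\dots,5$. By the Leibniz rule, $|d^{(j)}|$ obeys the same bound times a constant. Every term of (\ref{parts}) is thus bounded by a constant times $\Omega^2\kappa^2$, and we obtain
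\begin{equation}
\Bigl|F-bX^2\,{\rm sgn}(\dot\varphi)\Bigr|\le C\,\frac{c}{f}\,\bigl(1+|\Lambda|\bigr)\frac{\Omega^2\kappa^2}{a^4}\,,\qquad
b\equiv\frac{4\pi c}{f^5}=\frac{\mathcal Ny^2}{192\pi^3f^5}\,,
\label{bound}
\end{equation}
where $C$ is a pure number.

Suppose the velocity varies on a time scale $\tau\lesssim1/H$, with $|\omega|\tau\gg1$. Then $\Omega^2\sim a^2|\omega|/\tau$. Up to the logarithm, the relative error in (\ref{bound}) is of order $1/|\omega|\tau$. This is $f$ divided by the field distance over which the velocity changes.

The induced K-Essence is the real part of $G(i\omega)$,
\begin{equation}
\Delta K=-c\,\omega^4\ln\frac{|\omega|}\mu=-\frac{bf}{\pi}\,X^2\ln\frac{|\omega|}\mu\,.
\label{K}
\end{equation}
Its force is part of the remainder in (\ref{bound}). So the drag and the K-Essence come from the same function, but the K-Essence carries an extra factor of $f$.

\subsection{De Sitter Background}

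For constant $H$ and $\omega$ we have $q\propto(-\eta)^{-ix}$, with $x\equiv\omega/H$. Differentiating
\[
\partial_\eta^\alpha(-\eta)^{-p}=\frac{\Gamma(p+\alpha)}{\Gamma(p)}\,(-\eta)^{-p-\alpha}
\]
at $\alpha=0$ shows that $\ln(\partial_\eta/a\mu)$ multiplies $(-\eta)^{-p}$ by $\psi(p)+\ln(H/\mu)$. Here $\psi$ is the digamma function. Hence
\begin{equation}
F=\frac{2cH^4}f\,{\rm Im}\Bigl\{ix(1+ix)(2+ix)(3+ix)\Bigl[\psi(2+ix)+\ln\frac H\mu\Bigr]\Bigr\}.
\label{dS}
\end{equation}
The expansion for large positive $x$ is
\begin{equation}
F=\frac{\pi c\,\omega^4}f-\frac{3cH\omega^3}f\Bigl[4\ln\frac\omega\mu+1\Bigr]+O\Bigl(\frac{cH^2\omega^2}f\Bigr).
\end{equation}
The first term is the drag. The second is $3H\,\partial\Delta K/\partial\dot\varphi$, which checks (\ref{K}).

\section{The Modified Friedmann Equations}

Let $\rho_R$ and $p_R$ be the energy density and pressure of matter. We omit the inflaton-independent conformal anomaly, whose relative size is $\mathcal NH^2/M_P^2$. The only dependence of the order $y^2$ effective action on $a$ is then the term $c\ln(a)|q''|^2$ in (\ref{local}). Varying it gives the trace of the stress tensor, and conservation determines the rest:
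\begin{equation}
3p_R-\rho_R=c\bigl[\omega^4+(\dot\omega+H\omega)^2\bigr]\,,\qquad
\dot\rho_R+3H(\rho_R+p_R)=F\dot\varphi\,.
\end{equation}
The two Friedmann equations are
\begin{equation}
3M_P^2H^2=\rho\equiv X+V+\rho_R\,,\qquad-2M_P^2\dot H=2X+\rho_R+p_R\,.
\label{Fried}
\end{equation}
In the conservation law the trace term is smaller than $F\dot\varphi$ by a factor of order $H/|\omega|$. To leading order in $1/|\omega|\tau$ the system is therefore (\ref{Fried}), with $p_R=\rho_R/3$, together with
\begin{equation}
\ddot\varphi+3H\dot\varphi+V_\varphi=-bX^2\,{\rm sgn}(\dot\varphi)\,,\qquad
\dot\rho_R+4H\rho_R=bX^2|\dot\varphi|\,.
\label{ODE}
\end{equation}
No decay rate has been put in by hand. When $|\omega|\tau$ is not large, (\ref{bound}) shows that the whole force is of order $c/f\tau^4$. We check in section 5.4 that it is then negligible.

\section{The Fate of Plateau Models}

The ratio of the drag to the Hubble friction grows as $|\dot\varphi|^3$. It can therefore be tiny on a plateau and large at its edge. We follow the descent and the subsequent oscillations, return to the constraints (\ref{obs}), and close with an example.

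\subsection{The First Descent}

Let the minimum be at $\varphi=0$, with $V=0$ and $V_{\varphi\varphi}=m^2$ there. Start at $\varphi_i>0$ with $\dot\varphi<0$, total density $\rho_i$ and Hubble parameter $H_i$. Assume that, for some $\bar m>0$,
\begin{equation}
\bar m\sqrt{2V}\,\Bigl(1-\frac V{\rho_i}\Bigr)\le V_\varphi\le m^2\varphi\qquad(0\le\varphi\le\varphi_i)\,.
\label{class}
\end{equation}
Any increasing potential with $V_{\varphi\varphi}\le m^2$ admits such an $\bar m$. We also assume
\begin{equation}
\beta\equiv\frac{\sqrt2\,b\rho_i^{3/2}}{\bar m}\ge25\,,\qquad
h\equiv\frac{6H_i}{\bar m}\le0.6\,,\qquad
0\le\rho_{R,i}\le X_i\le0.72\Bigl(\frac mb\Bigr)^{2/3}.
\label{hyp}
\end{equation}
The last condition says that the descent starts slowly. A subscript 1 denotes the first arrival at $\varphi=0$. The bounds of this subsection are exact consequences of (\ref{Fried}--\ref{hyp}).

During the descent the scalar equation reads
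\begin{equation}
\frac{dX}{d\varphi}=-V_\varphi+3H\sqrt{2X}+bX^2\ \ge\ -m^2\varphi+bX^2\,.
\label{Ric}
\end{equation}
The Riccati equation on the right is solved by
\[
\overline X=-\frac1b\,\partial_\varphi\ln{\rm Ai}\bigl[(bm^2)^{1/3}\varphi\bigr]\,.
\]
This function increases with $\varphi$, because ${\rm Ai}$ is log-concave on the positive axis. Also $\overline X(0)=0.7290\ldots(m/b)^{2/3}$, so $X\le\overline X$ initially. Since $\frac d{d\varphi}(X-\overline X)\ge b(X+\overline X)(X-\overline X)$, this inequality persists as $\varphi$ decreases. The inflaton energy on arrival thus obeys
\begin{equation}
X_1\le0.73\,\Bigl(\frac mb\Bigr)^{2/3}.
\label{X1}
\end{equation}

We must also show that the missing energy is not lost to the expansion. This needs a lower bound on the velocity. Define
\[
u=\sqrt{V/\rho_i}\,,\qquad \sigma=1-u^2\,,\qquad Z=X/\rho_i\,.
\]
Relation (\ref{class}) gives $d\varphi/du\le\sqrt{2\rho_i}/\bar m\sigma$. Using $H\le H_i$ in (\ref{Ric}) we find
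\begin{equation}
\frac{dZ}{du}\le-2u+\frac{h\sqrt Z+\beta Z^2}\sigma\,.
\label{Zeq}
\end{equation}

We compare $Z$ with $B(u)=\xi\sqrt u\,\sigma^2$, where $\xi=\beta^{-1/2}\le\frac15$. Initially $Z\ge\sigma/2>B$. At a first point of contact with $u>0$ we would have $dZ/du\ge dB/du$. By (\ref{Zeq}) this requires
\begin{equation}
u\bigl(2-\sigma^3-4\xi\sqrt u\,\sigma\bigr)+\frac{\xi\sigma^2}{2\sqrt u}\le h\sqrt\xi\,u^{1/4}.
\label{contact}
\end{equation}
Because $\sqrt u\,\sigma<0.54$, the left side is at least $\frac12u+\xi\sigma^2/2\sqrt u$. There are two cases:
\begin{itemize}
\item For $u\le\frac12$, the arithmetic-geometric mean inequality bounds this below by $\sigma\sqrt\xi\,u^{1/4}\ge\frac34\sqrt\xi\,u^{1/4}$.
\item For $u\ge\frac12$, the first term alone is at least $2^{-7/4}u^{1/4}>0.66\sqrt\xi\,u^{1/4}$.
\end{itemize}
Both contradict (\ref{contact}), since $h\le0.6$. Hence $Z>B$ throughout, and the inflaton reaches the minimum in finite time.

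The expansion during the descent now satisfies
\begin{equation}
d\ln a=\frac{H|d\varphi|}{\sqrt{2X}}\le\frac\nu6\,\frac{|du|}{u^{1/4}\sigma^2}\,,\qquad\nu\equiv h\beta^{1/4}.
\end{equation}
Energy conservation gives
\[
-\frac{d\ln\rho}{d\ln a}=\frac{6X+4\rho_R}\rho\le6\Bigl(1-\frac V\rho\Bigr)\le6\sigma\,.
\]
Integrate from any value $u_*<u_i$, where $\rho\ge\rho_iu_*^2$, down to $u=0$:
\begin{equation}
\ln\frac{\rho_1}{\rho_i}\ge2\ln u_*-\nu\int_0^{u_*}\!\frac{du}{u^{1/4}(1-u^2)}
\ge2\ln u_*-\nu\bigl[{\rm artanh}(u_*)+0.4\bigr]\,.
\end{equation}
The last step uses
\[
\int_0^1du\,\frac{u^{-1/4}-1}{1-u^2}=\tfrac12\bigl[\psi(\tfrac12)-\psi(\tfrac38)\bigr]=0.395\ldots
\]
The inequality also holds for $u_i\le u_*<1$, as one sees by integrating from the initial point. Choosing $u_*=e^{-\nu/4}$ gives
\begin{equation}
\rho_1\ge\rho_i\,e^{-0.9\nu}\Bigl[\tanh\frac\nu8\Bigr]^{\nu/2}.
\label{rho1}
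\end{equation}

The radiation density on arrival is $\rho_1-X_1$. At fixed $m/\bar m$ we have $X_1/\rho_i=O(\beta^{-2/3})$. So the radiation density tends to the full inflationary density as $\beta\to\infty$ and $\nu\to0$.

\subsection{The Remaining Oscillations}

The residual energy redshifts like matter, so we must check that it decays before it can dominate. As the amplitude falls towards $f$, the local drag ceases to apply, and we return to (\ref{R}). We make the usual approximation of averaging over harmonic oscillations \cite{STB}, which holds for small amplitude and $H\ll m$.

For $\varphi=fz\sin(mt)$ the source is $q=\sum_nJ_n(z)e^{inmt}$, and the inflaton density is $\rho_\varphi=\frac12m^2f^2z^2$. The $n$-th harmonic deposits energy $|n|m$ at the rate $J_n^2\,\mathcal R(|n|m)$. For every amplitude, then,
\begin{equation}
\dot\rho_\varphi+3H\rho_\varphi=-\mathcal P\,,\qquad\dot\rho_R+4H\rho_R=\mathcal P\,,\qquad
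\mathcal P=\pi cm^5\sum_{n=-\infty}^\infty|n|^5J_n^2(z)\,.
\label{avg}
\end{equation}
The weights $J_n^2$ sum to one. Their second and fourth moments are $\frac12z^2$ and $\frac12z^2+\frac38z^4$. Using $|n|^5\ge n^2$ for one bound and Jensen's inequality for the other, we get
\begin{equation}
\mathcal P\ge\Gamma\rho_\varphi\,,\qquad
\mathcal P\ge\tfrac14\bigl(\tfrac32\bigr)^{5/4}b\rho_\varphi^{5/2}\ge\tfrac25b\rho_\varphi^{5/2}\,,\qquad
\Gamma\equiv\frac{\pi cm^3}{f^2}\,.
\label{Pbounds}
\end{equation}
Here $\Gamma$ is the three-body decay width of the inflaton.

Set $a_1=1$ and $\mathcal E=a^3\rho_\varphi$. This quantity decreases from $X_1$. Equations (\ref{avg}) imply
\begin{equation}
a^4\rho=\rho_1+\int_1^a\!\mathcal E\,da\,.
\label{a4rho}
\end{equation}
As long as the integral is below $\rho_1$, we have $H\le\sqrt2H_1/a^2$, and hence $dt\ge a\,da/\sqrt2H_1$.

The second bound in (\ref{Pbounds}) gives $\frac d{dt}\mathcal E^{-3/2}\ge\frac35ba^{-9/2}$. Integrating to $a=2$ yields
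\begin{equation}
\mathcal E(2)\le\Bigl[\frac{6(1-2^{-5/2})}{25\sqrt2}\,\frac b{H_1}\Bigr]^{-2/3}\le3.72\Bigl(\frac{H_1}b\Bigr)^{2/3}.
\end{equation}
For $a\ge2$, the first bound gives
\begin{equation}
\mathcal E(a)\le\mathcal E(2)\exp\Bigl[-\frac{\Gamma(a-2)^2}{2\sqrt2H_1}\Bigr].
\end{equation}
Integrating and maximizing this Gaussian, and using $\mathcal E\le X_1$ for $a\le2$, we find
\[
\int_1^a\mathcal E\,da\le X_1+1.491\,\mathcal E(2)\sqrt{H_1/\Gamma}\,,\qquad
a\mathcal E\le2X_1+0.722\,\mathcal E(2)\sqrt{H_1/\Gamma}\,.
\]
These are at most $2\zeta\rho_1$ and $\zeta\rho_1$ respectively, where
\begin{equation}
\zeta\equiv\frac1{\rho_1}\Bigl[2X_1+2.8\Bigl(\frac{H_1}b\Bigr)^{2/3}\Bigl(\frac{H_1}\Gamma\Bigr)^{1/2}\Bigr].
\end{equation}
If $\zeta<\frac12$, the integral in (\ref{a4rho}) never reaches $\rho_1$, so the estimates hold for all time. Since $\rho_\varphi/\rho\le a\mathcal E/\rho_1$, we conclude that
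\begin{equation}
\zeta<\tfrac12\qquad\Longrightarrow\qquad\frac{\rho_\varphi}\rho\le\zeta\ \ \hbox{for all }t\ge t_1\,,\qquad\frac{\rho_\varphi}\rho\longrightarrow0\,.
\label{zeta}
\end{equation}
There is no later era of inflaton domination.

\subsection{The Observational Constraints}

The constraints (\ref{obs}) are phrased in the slow roll approximation, and we use it here. Consider a plateau on which $H$ is nearly constant and $V_\varphi\propto e^{-\varphi/\ell}$. Define $v=|\dot\varphi|\,(b/12H)^{1/3}$. The scalar equation becomes $3H|\dot\varphi|(1+v^3)=V_\varphi$, which implies
\begin{equation}
d\ln a=N_d\Bigl[\frac1{v^2}+\frac{3v}{1+v^3}\Bigr]dv\,,\qquad
N_d\equiv\Bigl(\frac{bH^2\ell^3}{12}\Bigr)^{1/3}.
\end{equation}
For $v\ll1$, the number of remaining e-foldings is therefore
\begin{equation}
N=\frac{H\ell}{|\dot\varphi|}+\Delta N+O(N_dv^2)\,,\qquad\Delta N=\frac{2\pi}{\sqrt3}\,N_d\,.
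\end{equation}
The first term is the classical result. Up to relative corrections of order $v^3\simeq(N_d/N)^3$, the predictions are thus the classical ones with $N$ replaced by $N-\Delta N$:
\begin{equation}
\epsilon\simeq\frac{\ell^2}{2M_P^2(N-\Delta N)^2}\,,\qquad1-n_s\simeq\frac2{N-\Delta N}\,.
\end{equation}
Like any slow roll count, $N$ is uncertain by an amount of order one from the last e-folding.

\subsection{An Example}

Take the potential \cite{KL}
\begin{equation}
V=\tfrac12m^2\varphi_c^2\tanh^2(\varphi/\varphi_c)\,,
\end{equation}
and start on the slow roll attractor. Then $\rho_i$ lies just below $\frac12m^2\varphi_c^2$, and (\ref{class}) holds with $\bar m=m$. We have
\begin{equation}
\ell=\frac{\varphi_c}2\,,\qquad h=\frac{\sqrt6\,\varphi_c}{M_P}\,,\qquad\beta=b\rho_i\varphi_c\,,\qquad
N_d^3=\frac{\beta\varphi_c^2}{288M_P^2}\,.
\end{equation}
In the window $1\ll\beta\ll M_P^2/\varphi_c^2$, the quantities $X_1/\rho_i$, $\nu$ and $\Delta N$ are all small together. The descent then converts nearly all of the energy and leaves inflation nearly unchanged.

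For definiteness, choose
\begin{equation}
\varphi_c=0.02M_P\,,\quad m=6.6\times10^{-6}M_P\,,\quad f=4\times10^{-5}M_P\,,\quad\mathcal Ny^2=3.5\,,\quad\mu=4\pi f\,.
\end{equation}
These give $\rho_i=8.7\times10^{-15}M_P^4$, $\beta=1.0\times10^3$, $h=0.049$, $\nu=0.276$ and $\Gamma=2.6\times10^{-11}M_P$. Substituting into (\ref{X1}), (\ref{rho1}) and (\ref{zeta}) yields
\begin{equation}
X_1\le0.0093\,\rho_i\,,\qquad\rho_1\ge0.49\,\rho_i\,,\qquad\zeta\le0.13\,.
\end{equation}
Radiation makes up at least $98\%$ of the total when the inflaton first reaches the minimum, and at least $87\%$ ever after. Its density on arrival satisfies $\rho_R^{1/4}>6\times10^{14}$ GeV. For $\mathcal N=2000$, which means $9000$ effective degrees of freedom, the equivalent temperature exceeds $8\times10^{13}$ GeV.

At $N=53$ the predictions are $A_s\simeq2.1\times10^{-9}$, $n_s\simeq0.962$ and $r\simeq3\times10^{-7}$. The delay $\Delta N=0.4$ lowers $n_s$ by $3\times10^{-4}$. At that time $x\simeq4.7$ in magnitude, so we use the full result (\ref{dS}). It gives $|F/3H\dot\varphi|\simeq6\times10^{-8}$, including the K-Essence. No Hubble subtraction is needed.

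Finally we check the expansion parameter of section 3.1. During the descent the velocity changes over field distances of order $\varphi_c$, so $1/|\omega|\tau\sim f/\varphi_c=2\times10^{-3}$. On arrival it has grown to $\frac12fbX_1<10^{-2}$.

\section{Conclusions}

Hung and Miao asked whether a derivative coupling can reheat efficiently without spoiling inflation. For the coupling (\ref{Lint}), at leading order, the answer is yes. Three properties are responsible:
\begin{itemize}
\item The inflaton enters only through a phase, so it gives matter no large mass.
\item The K-Essence is suppressed relative to the drag by $f/\varphi_c$.
\item The drag is negligible until the inflaton accelerates off the plateau.
\end{itemize}

The radiation density in our example is within a factor of about two of the inflationary density, which no reheating mechanism can exceed. Its fourth root is more than four orders of magnitude above the temperature estimated in \cite{HM}. It is also six times the value corresponding to the larger limit of \cite{Ellis}, although both of those works use other potentials.

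The gain does not come from the potential or the number of species alone. With our potential, the couplings of \cite{HM} still leave the inflaton stable. A coupling $\lambda\varphi\overline\Psi\Psi$ to 2000 fermions would need $\mathcal N\lambda^2\simeq0.2$ for its decay width to equal $H_i$. Its Coleman-Weinberg potential, of order $\mathcal N\lambda^4\varphi^4/16\pi^2$, would then exceed $V$ on observed scales by more than a factor of $10^3$.

The result has limits. The descent bounds require $H_i\le\bar m/10$, which means $r\lesssim4\times10^{-5}$ for our potential. They do not cover Starobinsky's model. Nor do they help the $m^2\varphi^2$ model, whose velocity does not grow as inflation ends. The corrections discussed in the Appendix are estimated, not rigorously bounded, and keeping them small takes $\mathcal N\sim10^3$. The top quark Yukawa coupling has the same structure as (\ref{Lint}). Its occupation numbers would not be small, however, so that case needs a kinetic treatment.

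\section*{Appendix: Estimates of the Neglected Effects}

We evaluate each effect for the example, with $\mathcal N=2000$ and hence $y=0.042$. At the largest velocity (\ref{Ric}) gives $bX^2\le V_\varphi$. It follows that $|\omega|\le5.5\times10^{-4}M_P\simeq14f\simeq83m$.

{\it Occupation numbers.} Let $x_j=2E_j/|\omega|$ be the energy fractions of the two fermions. Their distribution is $6(x_1+x_2-1)$, whose marginal is $3x_1^2$. The fermions therefore fill the ball $p<|\omega|/2$ uniformly, and no resonant shell saturates. Dividing the rate per copy by the $|\omega|^3/48\pi^2$ states per volume gives
\begin{equation}
\dot n=\frac{y^2|\omega|}{16\pi}\qquad\Longrightarrow\qquad n\simeq\frac{y^2}{16\pi f}\int|d\varphi|\,.
\end{equation}
The integral runs over the time a mode spends inside the ball. For the relevant modes it is about $4\varphi_c$ during the descent, and about $8\varphi_c$ by $a=2$. These give $n\simeq0.07$ and $n\simeq0.14$. The scalar occupation is a few times larger, but stimulated emission strengthens the drag. At fixed $\mathcal Ny^2$ all these corrections fall as $1/\mathcal N$.

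{\it The scalar mass.} Renormalization at order $y^2$ also requires the operator $X\Phi^2/f^2$, with a coefficient of order $y^2$. We take its finite part such that $\Phi$ is not tachyonic. It then enters the inflaton equation at order $\mathcal Ny^4$.

{\it Inflaton loops.} Expanding $q$ in fluctuations allows an inflaton quantum to be emitted along with $\Phi\Psi\overline\Psi$. The four-body phase space volume is $E^4/24576\pi^5$, and the mean squared pair mass is $E^2/6$. The rate relative to (\ref{R}) is therefore
\begin{equation}
\frac{\omega^2}{192\pi^2f^2}\le0.10\,.
\end{equation}
The peak frequency is close to $4\pi f$, so this is a real limitation. Doubling $f$ at fixed $b$ reduces the ratio to $0.006$, at the cost of more species. The emitted quanta carry a rest energy of about $10^{-3}\rho_i$, comparable to $\mathcal E(2)$, and they decay with width $\Gamma$. We expect them to raise $\zeta$ by at most a factor of about two.

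{\it Self-resonance.} For oscillation amplitude $A$, inflaton inhomogeneities grow at a rate of at most about $mA^2/4\varphi_c^2$. Here $A\lesssim0.1\varphi_c$ and it falls quickly. The time integral of the rate is of order $0.1$, so the condensate does not fragment.

{\it Noise.} Each creation event changes the inflaton momentum by $1/f$. For $|x|\gg1$ this acts as white noise of strength $\mathcal R(\omega)/f^2$. Propagate it with the de Sitter retarded Green's function and use $\int_0^\infty j_1^2(z)\,dz=\pi/6$. The result adds $\mathcal R/12\pi f^2$ to the vacuum power $H^2/4\pi^2$. The relative change, $\pi^2cx^4H^2/3f^2$, is about $10^{-7}$ on observed scales.

\end{document}
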